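```latex
\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\aQ}{\overline{\mathbb{Q}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\phiEp}{\varphi_{E,p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\NT}[2]{\langle #1,#2\rangle}

\newtheorem*{TheoI}{Theorem I (Surjectivity bound in terms of the degree)}
\newtheorem*{TheoII}{Theorem II (Product of the reducible primes)}
\newtheorem*{TheoIII}{Theorem III}
\newtheorem*{TheoKL}{Theorem (Kolyvagin and Logachev,~\cite{KL})}
\newtheorem*{TheoGR}{Theorem (Gaudron and R\'emond,~\cite{GR})}
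\newtheorem*{Question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remarks}[proposition]{Remarks}

\title{Irreducibility and surjectivity for semi-stable elliptic curves:
bounds depending only on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a semi-stable elliptic curve over a number field of odd degree~$d$.
Call a prime~$p$ exceptional if the image of Galois on the $p$-torsion of~$E$
does not contain~$\SL_2(\Fp)$. We prove that, for an absolute and effective
constant~$c$, the product of the exceptional primes greater than~$cd$ is at
most~$(cd)^4$. In particular there are at most three of them. The same holds
for some fields of each even degree $d\geq4$. For fields of odd degree, this
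strengthens David's irreducibility criterion, in which the field is Galois and
the bound involves its discriminant, class number and regulator.
\end{abstract}

\section*{Introduction}

The subject of this paper is the set of primes at which the Galois
representation on the torsion of a semi-stable elliptic curve is reducible or,
more generally, has small image. For a class of number fields which includes
all fields of odd degree, we bound these primes in terms of the degree alone.
The bound is linear for all but three of them (Theorem~I), and examples show
that exceptional primes of linear size do occur (Theorem~III).

We use the following notation. Let $K\subset\aQ$ be a number field of
degree~$d$, not necessarily Galois over~$\Q$, and let $G_K$ be its absolute
Galois group. For an elliptic curve $E$ over~$K$ and a prime~$p$, let
$\phiEp:G_K\to\GL_2(\Fp)$ be the representation on the $p$-torsion. The
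prime~$p$ is \emph{exceptional} for~$E$ if the image of~$\phiEp$ does not
contain~$\SL_2(\Fp)$. When $p$ is not exceptional, $\phiEp$ is absolutely
irreducible, and it is surjective if moreover $p$ is unramified in~$K$. Unless
a field is specified, isogenies and complex multiplication are taken
over~$\aQ$.

Over~$\Q$, a semi-stable curve has no exceptional prime greater than~$7$
(Mazur~\cite{Maz}). Answering a question of Kraus~\cite{Kra}, David~\cite{Dav}
proved the following for $K$ Galois over~$\Q$. If no elliptic curve over~$K$
has complex multiplication over~$K$ and everywhere good reduction, then
$\phiEp$ is irreducible for all semi-stable~$E$ and all $p>C_K$. Her
bound~$C_K$ is explicit. It depends on the discriminant, and is exponential in
the degree, the class number and the regulator. Other bounds depending on the
field are due to Larson and Vaintrob~\cite{LV} and to Freitas and
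Siksek~\cite{FS}. For totally real fields, Anni and Siksek~\cite{AS} obtain
surjectivity, again beyond a bound depending on the field, unless $E$ is
congruent to one of finitely many curves with complex multiplication.

Irreducibility bounds depending only on~$d$ have been proved under local
conditions. Najman and Turcas~\cite{NT} assume multiplicative reduction at a
totally inert prime. Banwait and Derickx~\cite{BD} impose conditions on the
signature of the isogeny character, which leave out the non-constant
signatures of semi-stable curves. Very recently, Turcas~\cite{Tur} deduced from
the Bombieri--Lang conjecture that the exceptional primes of all curves
without complex multiplication are bounded in terms of~$d$. He also reports
(\cite{Tur}, \S1.4) an announcement by Alp\"oge, in which the proofs are
omitted, of that conjecture and of the bound $2^{2^{2^{20}}}d^4$. We use none
of these statements.

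By Theorem~III, the best bound one can hope for is linear.

\begin{Question}
Is there an absolute constant~$c$ such that a semi-stable elliptic curve
without complex multiplication, over a field of degree~$d$, has no exceptional
prime greater than~$cd$?
\end{Question}

We give a positive answer up to three primes, for the fields satisfying two
conditions:
\begin{enumerate}
\item[(H1)] there are no subfields $k\subset k'\subset K$ with $[k':k]=2$;
\item[(H2)] $K$ has a unit of norm~$-1$.
\end{enumerate}
Both hold for every field of odd degree. Examples of even degree are given in
Section~\ref{ssec:ex}.

\begin{TheoI}
There is an absolute, effectively computable constant~$c$ with the following
property. Let $K$ be a number field of odd degree~$d$, or more generally a
field of degree~$d$ satisfying \textup{(H1)} and \textup{(H2)}. For every
semi-stable elliptic curve~$E$ over~$K$,
$$
\prod_{\substack{p\ \text{exceptional for}\ E\\ p>cd}}p\ \leq\ (cd)^4 .
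$$
Hence the image of~$\phiEp$ contains~$\SL_2(\Fp)$ for every $p>(cd)^4$, and for
every $p>cd$ with at most three exceptions.
\end{TheoI}

For the largest exceptional prime, the exponent~$4$ is the one announced by
Alp\"oge. The bound on the product is stronger than a bound for each prime:
the second, third and fourth largest exceptional primes are $O(d^2)$,
$O(d^{4/3})$ and $O(d)$. We have not been able to remove the three exceptions,
nor the conditions on~$K$. In particular, Theorem~I does not cover the Galois
fields of even degree treated in~\cite{Dav}.

The main step is the next statement, in which the field and the reduction of
the curve are arbitrary.

\begin{TheoII}
Let $E$ be an elliptic curve over a number field~$K$ of degree~$d$. Assume:
\begin{enumerate}
\item[\textup{(S)}] for all $\sigma\in G_\Q$, every isogeny $E^\sigma\to E$ has
square degree.
\end{enumerate}
Consider the primes $p>cd$ such that $\phiEp$ is reducible or has image in the
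normaliser of a split Cartan subgroup. Their product is at most~$(cd)^4$.
\end{TheoII}

The method of~\cite{Dav} is class field theory for the isogeny character. We
work instead with the N\'eron--Tate pairing on the Jacobian of~$X_0(N)$. By
the theorem of Kolyvagin and Logachev, which also underlies Merel's
proof~\cite{Mer}, the series computing the central values~$L(f,1)$ defines a
correspondence that kills the rational points of the Jacobian. The functional
equation allows us to rewrite this correspondence so that only the identity
has a positive coefficient. Mumford's inequality~\cite{Mum} then shows that a
point of small degree has small height, contradicting the isogeny theorem.
The combination of Mumford's inequality with the rank zero quotient of the
modular Jacobian is due to Parent~\cite{Par}, who used it to bound heights of
quadratic points. Playing a height bound against the isogeny theorem is the
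strategy of Bilu, Parent and Rebolledo~\cite{BPR}. We also borrow Serre's
treatment of normalisers of Cartan subgroups~\cite{Se72} and Elkies' use of
isogeny trees~\cite{Elk}.

The first section contains the local results, on inertia and on Green
functions. The second contains the global ones, in particular two relations
between correspondences and the bounds for the height pairing. The theorems
are proved in the third section, which ends with examples.

Throughout, the constants implied by $O$ and~$\ll$ are absolute and effectively
computable, and so are the thresholds implied by ``$N$ large''.

\section{Local properties}

\subsection{Action of inertia}

The following lemma is due to Serre (\cite{Se72}, \S1; see also~\cite{Se81},
\S8.4). We recall the proof, since $p$ may ramify in~$K$.

\begin{lemma}\label{lem:inertia}
Let $E$ be semi-stable over~$K$ and let $p>5d+1$. Suppose that the image
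of~$\phiEp$ has order prime to~$p$. Then $\phiEp$ is unramified at the finite
places not above~$p$. At a place above~$p$, the image of inertia is cyclic, and
its image in~$\PGL_2(\Fp)$ has order at least~$6$.
\end{lemma}

\begin{proof}
Away from~$p$, inertia acts unipotently, hence trivially. At a place above~$p$,
of ramification index $e\leq d$, it acts through its tame quotient, so its
image is cyclic. If the reduction is multiplicative or ordinary, its characters
are the trivial and the cyclotomic ones. Their ratio has order at least
$(p-1)/e>5$.

If the reduction is supersingular, consider the Newton polygon of
multiplication by~$p$ in the formal group. If it had two slopes, some
$p$-torsion point would have valuation $m/(p^2-p)$ with $0<m<e<p$, and $p$
would divide the order of the image. So there is one slope, and the characters
are $\theta^e$ and~$\theta^{pe}$, where $\theta$ is a fundamental character of
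level~$2$ (\cite{Se72}, \S\S1.9--1.11). Their ratio has order at least
$(p+1)/e>5$.
\end{proof}

\subsection{Green functions on the modular curve}\label{ssec:green}

\begin{notation}\label{not:N}\
\begin{enumerate}
\item The integer $N>1$ is a product of at most four distinct primes, each at
least~$5$. We put $\Gamma=\Gamma_0(N)$, $X=X_0(N)$ and $Y=Y_0(N)$. The degree
of $j:X\to\mathbb{P}^1$ is $V=\prod_{p\mid N}(p+1)$, so $N\leq V\leq3N$.
\item The ramification index of~$j$ at a point~$P$ is~$e_P$. Above~$0$ it
is~$3$ and above~$1728$ it is~$2$, except at the elliptic points, where it
is~$1$. There are at most $32$ elliptic points.
\item A place~$v$ is an embedding of a sufficiently large number field~$F$
in~$\C$ or in some~$\C_\ell$, with the usual absolute value. The
symbol~$\sum_v$ denotes the sum over all these embeddings, divided
by~$[F:\Q]$. For $x\in Y(\aQ)$ we put $h(x)=\sum_v\log^+|j(x)|_v$.
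\item We put $t_0=j$, $t_{1728}=j-1728$ and $t_\infty=1/j$. For
$B\in\{0,1728,\infty\}$, we put $\lambda_{B,v}(x)=\log^+|1/t_B(x)|_v$. Thus
$\sum_v\lambda_{B,v}(x)=h(x)+O(1)$ if $j(x)\neq B$.
\item We put $\beta_v(x)=-\log|6N|_v$ for $v$ finite, and
$\beta_v(x)=\log N+N^{-1}\log^+|j(x)|_v$ for $v$ infinite. Thus
$\sum_v\beta_v(x)\ll\log N+h(x)/N$.
\end{enumerate}
\end{notation}

For $v$ finite, let $\mu_v$ be the probability measure
$V^{-1}j^*\delta$ on the Berkovich curve of~$X$, where $\delta$ is the Dirac
mass at the Gauss point. For $v$ infinite, let $\mu_v$ be the hyperbolic
probability measure.

\begin{definition}[Green function $G_v$]
We denote by $G_v(x,y)$ the symmetric Green function of~$\mu_v$, with
singularity $-\log|\cdot|_v$ along the diagonal and with $\mu_v$-mean zero in
each variable.
\end{definition}

For finite~$v$, see \cite{Zha} and~\cite{Thu}. For infinite~$v$, see formula
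\eqref{eq:heat} below and~\cite{GZ}, Chapter~II, \S2. On divisors of degree
zero with disjoint supports in~$Y$, the function~$-G_v$ gives N\'eron's local
height pairing.

Summing over a fibre of~$j$, with multiplicities, gives the Green function of
level one, since both have the same Laplacian and mean zero:
\begin{equation}\label{eq:fibre}
\sum_{y\in j^*(a)}G_v(x,y)=-\log|j(x)-a|_v+u_v(j(x))+u_v(a).
\end{equation}
Here $u_v=\log^+|\cdot|_v$ for $v$ finite. For $v$ infinite, $u_v(j(z))$ equals
$-\log(|\Delta(z)|(\operatorname{Im}z)^6)$ plus an absolute constant, so that
$u_v\leq\log^+|\cdot|+O(1)$.

\begin{proposition}\label{prop:local}
For each place~$v$ there are pairwise disjoint neighbourhoods~$U_{P,v}$ of the
points~$P$ above $0$, $1728$ and~$\infty$, such that the following hold for
$x,y\in Y(\aQ)$. In \textup{(b)}, \textup{(c)} and \textup{(d)} we suppose
$j(x)\neq0,1728$.
\begin{enumerate}
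\item[\textup{(a)}] If $x\neq y$, then
$G_v(x,y)\geq-O\bigl((\beta_v(x)+\beta_v(y))/N\bigr)$.
\item[\textup{(b)}] If $x$ lies in no $U_{P,v}$ with $j(P)=B$, then
$\lambda_{B,v}(x)\ll\beta_v(x)$.
\item[\textup{(c)}] If $x\in U_{P,v}$ and $j(P)=B$, then
$$
\sum_{y\neq x,\ j(y)=j(x)}G_v(x,y)\ \geq\
\Bigl(1-\frac1{e_P}\Bigr)\lambda_{B,v}(x)-O(\beta_v(x)).
$$
\item[\textup{(d)}] If moreover $P$ is elliptic, then
$G_v(x,P)\geq\lambda_{B,v}(x)-O(\beta_v(x))$.
\end{enumerate}
\end{proposition}

The proof occupies the next two subsections. In both, $U_{P,v}$ is the
component containing~$P$ of $\{|t_B|_v<r_{B,v}\}$, for a radius $r_{B,v}\leq1$
such that $-\log r_{B,v}\ll\beta_v$. This gives~(b).

\subsection{At the finite places}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $v$ finite]
If $v\nmid N$, then $X$ has a smooth model, finite over the $j$-line. The
function~$G_v$ is the intersection number on that model, so it is
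non-negative.

If $v$ lies above a prime $p\mid N$, we use the semi-stable model of Deligne
and Rapoport~\cite{DR}. Its reduction graph has two vertices, which
support~$\mu_v$. They are joined by edges of lengths~$n_i\log p$, one for each
supersingular point, and the mass formula gives
$\sum1/n_i=\frac{p-1}{12}\cdot\frac V{p+1}$. The effective resistance between
the vertices is therefore at most $18(\log p)/V$. It bounds the difference
between the values of~$G_v(x,\cdot)$ at the two vertices, and the $\mu_v$-mean
of these values is zero. The function is superharmonic elsewhere, so
$G_v\geq-18(\log p)/V$. This proves~(a).

We now choose the radii so that each~$U_{P,v}$ is an open unit disc, with a
coordinate~$s$ such that $|t_B|_v=r_{B,v}|s|_v^{e_P}$. For $B=\infty$, the Tate
curve gives this with $r_{\infty,v}=1$ and $s=q^{1/e_P}$.

For $B=0$, consider the family $E_t:\mathsf y^2=\mathsf x^3+t\mathsf x+1$.
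After a constant change of variables it has good reduction on a disc
$|t|_v<c_v$. Here $c_v$ depends only on the residue characteristic, and
$c_v=1$ if $v\nmid6$. For $v\mid6$ we take $c_v$ small enough that $t^3$ is a
coordinate on the corresponding disc of the $j$-line. Every $N$-torsion point
of~$E_0$ extends to a torsion section over $|t|_v<c_v|N|_v^2$. Indeed, extend it
to any section by smoothness. Its multiple by~$N$ lies in the formal group,
with parameter of absolute value less than~$|N|_v^2$, and can be divided by~$N$
there by Newton's lemma. Subtracting the result gives the torsion section.

The preimage in~$X$ of the resulting disc $|j|_v<r_{0,v}$ is thus the quotient,
by the group of cube roots of unity, of $V$ copies of the $t$-disc. Each
component is a disc with coordinate proportional to~$t$ (if $e_P=3$) or
to~$t^3$ (if $e_P=1$). For $B=1728$ we argue in the same way with
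$\mathsf y^2=\mathsf x^3+\mathsf x+t$ and the group~$\{\pm1\}$. After shrinking
$c_v$ for $v\mid6$, the three discs of the $j$-line are disjoint.

Let $x\in U_{P,v}$. This disc does not meet the support of~$\mu_v$. So the
function $G_v(x,\cdot)+\log|s-s(x)|_v$ is harmonic on it, hence constant. The
constant is the limit of~$G_v(x,\cdot)$ at the boundary. It follows that
$$
G_v(x,y)\geq-\log|s(x)-s(y)|_v-O(\beta_v(x)/N)\qquad(y\in U_{P,v}).
$$
Taking $y=P$ gives~(d). The disc contains $e_P-1$ other points of the fibre
of~$x$, and they satisfy $|s(x)-s(y)|_v\leq|s(x)|_v$. Applying~(a) to the rest
of the fibre gives~(c).
\end{proof}

\subsection{At the infinite places}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $v$ infinite]
We view $\Gamma$ in~$\PSL_2(\Z)$. For a subgroup~$\Lambda$ of~$\PSL_2(\Z)$, let
$K^\Lambda_t$ be the heat kernel of~$\Lambda\backslash\HH$. It is the sum
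over~$\Lambda$ of the translates of the positive heat kernel of~$\HH$, so it
increases with~$\Lambda$. In particular
$$
K_1^\Lambda(z,z)\leq K_1^{\PSL_2(\Z)}(z,z)\ll m(z),\qquad
m(z)=1+\log^+|j(z)| .
$$
With $A=\pi V/3$, we have
\begin{equation}\label{eq:heat}
G_v=2\pi\int_0^\infty\Bigl(K^\Gamma_t-\frac1A\Bigr)dt .
\end{equation}

Let $\Lambda$ be the stabiliser in~$\Gamma$ of a point
of~$\HH\cup\mathbb{P}^1(\Q)$. Then $\Lambda\backslash\HH$ is a unit disc,
possibly punctured, with a coordinate~$s$ centred at that point, and
$$
2\pi\int_0^\infty K_t^\Lambda(z,z')\,dt
=-\log\Bigl|\frac{s-s'}{1-s\overline{s'}}\Bigr|,\qquad s=s(z),\ s'=s(z').
$$
The spectrum of~$\Lambda\backslash\HH$ is $[1/4,\infty)$. By Selberg's
theorem~\cite{Sel}, the non-zero spectrum of~$\Gamma\backslash\HH$ lies in
$[3/16,\infty)$. So, for $t\geq1$, both $K_t^\Lambda(z,z')$ and
$|K_t^\Gamma(z,z')-1/A|$ are $\ll e^{-3t/16}\sqrt{m(z)m(z')}$. Cut the two
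integrals at $t=16\log N$ and use $K_t^\Gamma\geq K_t^\Lambda$. We obtain
\begin{equation}\label{eq:disc}
G_v(z,z')\geq-\log\Bigl|\frac{s-s'}{1-s\overline{s'}}\Bigr|
-O\Bigl(\frac{\log N}N+\frac{m(z)+m(z')}{N^3}\Bigr).
\end{equation}
The first term on the right is non-negative, which proves~(a).

Take for $r_{B,v}$ a small absolute constant, and for~$\Lambda$ the stabiliser
of a lift of~$P$. Then $U_{P,v}$ embeds in the $s$-disc, and $|t_B|$ is
comparable to~$|s|^e$ on it, with $e=e_P$ and absolute constants. Taking $s'=0$
in~\eqref{eq:disc} gives~(d). The points of the fibre of~$x$ in~$U_{P,v}$ are
the $\zeta s$ with $\zeta^e=1$, and
$$
-\sum_{\zeta\neq1}\log\Bigl|\frac{s-\zeta s}{1-\overline\zeta|s|^2}\Bigr|
=-(e-1)\log|s|-\log e+\log\frac{1-|s|^{2e}}{1-|s|^2}.
$$
The last term is non-negative and $e\leq N$. Together with~(a) for the rest of
the fibre, this gives~(c).
\end{proof}

\section{Global properties}

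\subsection{Class field theory and Cartan subgroups}

\begin{proposition}\label{prop:cartan}
Suppose that $K$ satisfies \textup{(H2)} and that $E$ is semi-stable over~$K$.
\begin{enumerate}
\item The curve~$E$ has no complex multiplication.
\item If $p>5d+1$ is exceptional, then $\phiEp$ is reducible or has image in
the normaliser of a split Cartan subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
No character $G_K\to\{\pm1\}$ is unramified at all finite places and
non-trivial at all real places. Indeed, the reciprocity law for such a
character, applied to a unit, would say that the norm of the unit is positive.

Suppose that $E$ has complex multiplication by an order of~$L$. Being
semi-stable, it has everywhere good reduction. The inertia group of a finite
place acts trivially on the $\ell$-adic Tate module for suitable~$\ell$, hence
on the endomorphisms. So the character of $KL/K$ is unramified at the finite
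places. It is non-trivial at the real places, a contradiction.

Let $p>5d+1$ be exceptional, with $\phiEp$ irreducible. By the classification
of the subgroups of~$\GL_2(\Fp)$ (\cite{Se72}, \S2), the image has order prime
to~$p$. By Lemma~\ref{lem:inertia}, its projective image is not $A_4$, $S_4$
or~$A_5$. So it normalises a Cartan subgroup~$C$. The elements of the
normaliser outside~$C$ have projective order~$2$. By the same lemma, all the
inertia groups at finite places therefore map into~$C$. If $C$ were non-split,
it would contain no element with eigenvalues $1$ and~$-1$, hence no complex
conjugation. The quotient by~$C$ would then give a character of the kind
excluded above.
\end{proof}

\subsection{Choice of a curve in the isogeny class}

Let $\cH$ be the group of the $\sigma\in G_\Q$ such that $E^\sigma$ is isogenous
to~$E$. It contains~$G_K$.

\begin{lemma}\label{lem:S}
If $K$ satisfies \textup{(H1)} and $E$ has no complex multiplication, then $E$
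satisfies~\textup{(S)}.
\end{lemma}

\begin{proof}
The degree of an isogeny $E^\sigma\to E$ is well defined up to squares. It
gives a homomorphism $\cH\to\Q^\times/\Q^{\times2}$ which is trivial on~$G_K$.
If this homomorphism were non-trivial, $\cH$ would have a subgroup of index~$2$
containing~$G_K$, contrary to~(H1).
\end{proof}

The next lemma follows Elkies~\cite{Elk}.

\begin{lemma}\label{lem:centre}
Suppose that $E$ satisfies~\textup{(S)}. There is an elliptic curve~$E_0$
over~$K$, without complex multiplication, such that:
\begin{enumerate}
\item if $E_0^\sigma$ is isogenous to~$E_0$, then $\sigma$ fixes~$j(E_0)$;
\item if $E$ has a subgroup of prime order~$p$ defined over an extension~$K'$
of~$K$, then so has~$E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition~(S) for $\sigma=1$ excludes complex multiplication. The isomorphism
classes of curves isogenous to~$E$ then form the restricted product, over all
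primes~$\ell$, of the vertex sets of the trees of $\ell$-isogenies. The
group~$\cH$ acts on each tree. The orbit of the vertex of~$E$ is finite, and is
a single point for almost all~$\ell$. By~(S) its diameter is even, so its centre
is a vertex, which is fixed by~$\cH$. These centres define a curve whose
$j$-invariant is fixed by~$\cH$, hence lies in~$K$. Let $E_0$ be a model of it
over~$K$. It satisfies~1.

In the situation of~2, the group~$G_{K'}$ fixes two adjacent vertices of the
tree at~$p$. So it fixes a vertex other than that of~$E_0$, and therefore the
first edge of the path from~$E_0$ to that vertex. This edge is the required
subgroup.
\end{proof}

\subsection{Two relations between correspondences}

\begin{notation}\
\begin{enumerate}
\item Let $J$ be the Jacobian of~$X$. Let $R$ be the ring of integral
$2\times2$ matrices whose lower left entry is divisible by~$N$.
\item For $n\geq1$, let $T_n$ be the correspondence
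$z\mapsto\sum_\alpha(\alpha z)$, where $\alpha$ runs over the
cosets~$\Gamma\alpha$ of elements of~$R$ of determinant~$n$. Let $C_n$ be the
part of this sum where $\alpha$ is primitive, that is, not in~$mR$ for any
$m>1$. Thus $T_n=\sum_{m^2\mid n}C_{n/m^2}$.
\item Let $w=\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$. It
normalises~$R$, so it commutes with $T_n$ and~$C_n$.
\item For $k\geq1$, put
$$
\vartheta_k=\sum_{m\geq1}e^{-2\pi km^2/\sqrt N},\qquad
\omega_k=\sum_{m\geq1}\frac{e^{-2\pi km^2/\sqrt N}}{km^2}.
$$
\end{enumerate}
\end{notation}

For $n$ prime to~$N$, $T_n$ is the usual Hecke correspondence, and it commutes
with all the others. In general, an integral matrix of determinant~$n$ is
uniquely of the form
$\gamma\left(\begin{smallmatrix}a&b\\0&n/a\end{smallmatrix}\right)$ with
$\gamma\in\SL_2(\Z)$, $a$ a positive divisor of~$n$ and $0\leq b<n/a$. It lies
in~$R$ exactly when $\gamma\in\Gamma_0(N/(a,N))$. Hence
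$\deg T_n\leq3\sum_{a\mid n}(a,N)\,n/a$, and
\begin{equation}\label{eq:deg}
\sum_{n\leq M}\deg T_n\ \ll\ M^2\sum_{a\geq1}\frac{(a,N)}{a^2}\ \ll\ M^2 .
\end{equation}

\begin{TheoKL}
Let $g$ be a newform of weight~$2$ and trivial character, and let $A_g$ be the
associated abelian variety over~$\Q$. If $L(g,1)\neq0$, then $A_g(\Q)$ is
finite.
\end{TheoKL}

\begin{proposition}\label{prop:rel}
In the finite-dimensional algebra $\End(J)\otimes\R$, we have
\begin{equation}\label{eq:A}
(1+w)\sum_{k\geq1}\vartheta_kC_k=0 .
\end{equation}
Moreover, $\cL=(1-w)\sum_{k\geq1}\omega_kC_k$ annihilates $J(\Q)\otimes\R$.
\end{proposition}

\begin{proof}
This algebra acts faithfully on~$S_2(\Gamma)$. For $f\in S_2(\Gamma)$, put
$$
\Phi_f(z,\tau)=\sum_{n\geq1}(f|T_n)(z)\,e^{2\pi in\tau}.
$$
Let $b_a(\cdot)$ be the Fourier coefficients of the trace of~$f$ to level
$N/(a,N)$. By the decomposition of matrices above, the coefficient of
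$e^{2\pi i(mz+n\tau)}$ in~$\Phi_f$ is $\sum_{a\mid(m,n)}a\,b_a(mn/a^2)$. So
$\Phi_f$ is symmetric in $z$ and~$\tau$, and is a cusp form in~$\tau$ as well.
Let $S$ be $w$ or~$T_\ell$, for a prime $\ell\nmid N$. Applying $S$ to~$\Phi_f$
in the variable~$z$ gives~$\Phi_{f|S}$. By symmetry, so does applying it in the
variable~$\tau$.

Put $\Theta(y)=\sum_ne^{-2\pi ny/\sqrt N}T_n$ for $y>0$. The case $S=w$, at
$\tau=iy/\sqrt N$, gives
$$
\Theta(1/y)=-y^2w\,\Theta(y).
$$
For $y=1$ this is~\eqref{eq:A}. It also gives
$$
\int_0^\infty\Theta(y)\,dy=(1-w)\int_1^\infty\Theta(y)\,dy
=\frac{\sqrt N}{2\pi}\,\cL .
$$
Suppose that $f$ has the same eigenvalues for the~$T_\ell$ as a newform~$g$ of
level dividing~$N$. Then so has $\Phi_f(z,\cdot)$, which is therefore a linear
combination of forms~$g(m\tau)$. If $L(g,1)=0$, its integral along the
imaginary axis vanishes, and so $f|\cL=0$. Thus $\cL$ is zero on the isotypic
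components of the newforms with $L(g,1)=0$. By the theorem of Kolyvagin and
Logachev, $J(\Q)\otimes\R$ has no other component.
\end{proof}

\subsection{Bounds for the N\'eron--Tate pairing}

\begin{notation}
We identify $x\in X(\aQ)$ with the class of $(x)-(\infty)$ in
$J(\aQ)\otimes\R$. By the Manin--Drinfeld theorem the cusps have class zero. So
this identification is compatible with the correspondences, and each fibre
of~$j$ has sum zero. For distinct $x,y\in Y(\aQ)$ put
$I(x,y)=\sum_vG_v(x,y)$. We write $\NT\cdot\cdot$ for the N\'eron--Tate pairing,
which equals~$-I$ on divisors of degree zero with disjoint supports in~$Y$.
Finally, we put $H(x)=h(x)+\log N$.
\end{notation}

An isogeny of degree~$n$ changes the stable Faltings height~$h_F$ by at most
$\frac12\log n$. Since $h_F$ and the height of the $j$-invariant are comparable,
we have
\begin{equation}\label{eq:isog}
h(y)\ll h(x)+\log n+1
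\end{equation}
whenever the curves underlying $x$ and~$y$ are linked by such an isogeny.

The first bound is Mumford's inequality, with a constant suited to~$X$.

\begin{lemma}\label{lem:mumford}
Put $\tilde h(x)=\sum_vu_v(j(x))$, so that $\tilde h(x)\leq h(x)+O(1)$. For
distinct $x,y\in Y(\aQ)$,
$$
\NT xy=\frac{\tilde h(x)+\tilde h(y)}V-I(x,y)
\ \leq\ O\Bigl(\frac{H(x)+H(y)}N\Bigr).
$$
\end{lemma}

\begin{proof}
Represent the two classes by $(x)-V^{-1}j^*(a)$ and $(y)-V^{-1}j^*(b)$, where
$a,b\in\Q$ are chosen so that the supports are disjoint. The equality follows
from~\eqref{eq:fibre} and the product formula. The inequality follows from
Proposition~\ref{prop:local}(a).
\end{proof}

\begin{lemma}\label{lem:sum}
Let $x,x'\in Y(\aQ)$. Let $m_k$ and~$m_k'$ be the multiplicities of~$x$ in the
divisors $C_kx'$ and~$wC_kx'$. If $0\leq a_k,a_k'\leq\vartheta_k$ for all~$k$,
then
$$
\sum_{k\geq1}\NT x{a_kC_kx'+a'_kwC_kx'}\ \leq\
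\NT xx\sum_{k\geq1}(a_km_k+a_k'm_k')+O\bigl(H(x)+H(x')\bigr).
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:mumford} and~\eqref{eq:isog} to the points other than~$x$
in these divisors. Their total contribution is at most a constant times
$$
\frac1N\sum_{n\geq1}e^{-2\pi n/\sqrt N}\,(\deg T_n)\,
\bigl(H(x)+H(x')+\log n\bigr).
$$
By~\eqref{eq:deg}, this is $O(H(x)+H(x'))$.
\end{proof}

\begin{proposition}\label{prop:self}
If $x\in Y(\aQ)$ has no complex multiplication, then
$$
\NT xx\geq\tfrac16h(x)-O\bigl(\log N+N^{-1/4}h(x)\bigr).
$$
\end{proposition}

\begin{proof}
Write $h=h(x)$ and $\varepsilon=\log N+N^{-1/4}h$. For a point~$P$ above
$B\in\{0,1728,\infty\}$, let $\Lambda_P$ be the part of the sum
$\sum_v\lambda_{B,v}(x)$ coming from the places where $x\in U_{P,v}$. By
Proposition~\ref{prop:local}(b), we have
$\sum_{j(P)=B}\Lambda_P=h+O(\varepsilon)$ for each~$B$.

The fibre of~$x$ has sum zero. Lemma~\ref{lem:mumford} and
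Proposition~\ref{prop:local}(a),(c) therefore give
\begin{align*}
\NT xx&\geq\sum_{y\neq x,\ j(y)=j(x)}I(x,y)-2h-O(1)\\
&\geq\sum_P\Bigl(1-\frac1{e_P}\Bigr)\Lambda_P-2h-O(\varepsilon)\\
&\geq\Bigl(\frac23+\frac12+1-2\Bigr)h
-\sum_{P\ \text{elliptic}}\Lambda_P
-\sum_{P\ \text{cusp}}\frac{\Lambda_P}{e_P}-O(\varepsilon).
\end{align*}
It remains to show that the last two sums are~$O(\varepsilon)$.

Let $P$ be elliptic. Its curve is not isogenous to that of~$x$, so the
multiplicities of Lemma~\ref{lem:sum} vanish for $x'=P$. By~\eqref{eq:A} and
that lemma,
$$
-\vartheta_1\NT xP=\sum_{k\geq2}\vartheta_k\NT x{C_kP}
+\sum_{k\geq1}\vartheta_k\NT x{wC_kP}\leq O(H(x)).
$$
Since $\vartheta_1\gg N^{1/4}$, Lemma~\ref{lem:mumford} gives
$I(x,P)\leq O(\varepsilon)$. By Proposition~\ref{prop:local}(a),(d), we have
$\Lambda_P\leq I(x,P)+O(\varepsilon)$, so $\Lambda_P\ll\varepsilon$.

Write $x=(E,W)$, and suppose that $x\in U_{P,v}$ for a cusp~$P$. At~$v$, the
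curve~$E$ is $\mathbb{G}_m/q^\Z$. If $n$ is the order of $W\cap\mu_N$, then
$e_P=N/n$, because $N$ is square-free. The curve $E/W[n]$ has parameter~$q^n$,
whence
$$
\frac{\lambda_{\infty,v}(x)}{e_P}\leq
\frac1N\log^+|j(E/W[n])|_v+O(\beta_v(x)).
$$
Now $N$ has at most $16$ divisors~$n$. Summing over~$v$ and
using~\eqref{eq:isog}, we see that the sum over the cusps is~$O(\varepsilon)$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Points of small degree on $X_0(N)$}

We use the isogeny theorem in the form of~\cite{BPR}, Proposition~4.3.

\begin{TheoGR}
Let $E$ be an elliptic curve without complex multiplication over a number field
of degree~$D$, having a cyclic isogeny of degree~$N$ over that field. Then
$$
N\leq10^7D^2\bigl(\max(h_F(E),985)+4\log D\bigr)^2 .
$$
\end{TheoGR}

\begin{lemma}\label{lem:coef}
Put $Q=N^{1/4}$. Then $\vartheta_k\leq Q/\sqrt{8k}$ for all~$k$. For $N$ large,
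$$
\frac15+\frac{4\vartheta_1}Q\leq\omega_1\leq\frac{5\vartheta_1}Q,
\qquad\text{and}\qquad
\omega_k\leq\frac{4\vartheta_k}Q\quad\text{for }k\geq2 .
$$
\end{lemma}

\begin{proof}
Comparison with the Gaussian integral gives
$Q/\sqrt{8k}-1\leq\vartheta_k\leq Q/\sqrt{8k}$. As $N$ grows, $\omega_1$ tends
to~$\zeta(2)$, and $\zeta(2)-\sqrt2>1/5$. This proves the first inequality. For
$k>Q$ we have $\omega_k\leq\vartheta_k/k\leq\vartheta_k/Q$. For $k\leq Q$, the
bound $\omega_k\leq\zeta(2)/k$ gives, uniformly in~$k$,
$$
Q\,\omega_k/\vartheta_k\leq(1+o(1))\,\zeta(2)\sqrt{8/k}.
$$
Finally, $\zeta(2)\sqrt8<5$ and $2\zeta(2)<4$.
\end{proof}

\begin{proposition}\label{prop:main}
There is an absolute, effectively computable constant~$c_0$ with the following
property. Let $N$ be as in Notation~\ref{not:N}, and let $x\in Y(\aQ)$ have
degree at most~$D$. Suppose that:
\begin{enumerate}
\item every prime factor of~$N$ exceeds~$50D$;
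\item $x$ has no complex multiplication, and distinct conjugates of~$j(x)$
belong to non-isogenous curves.
\end{enumerate}
Then $N\leq(c_0D)^4$.
\end{proposition}

\begin{proof}
We may assume that $N$ is large and that $D\leq Q=N^{1/4}$. The point~$x$ comes
from a curve and an isogeny defined over~$\Q(x)$. So the isogeny theorem gives
$h(x)\gg N^{1/4}$, and Proposition~\ref{prop:self} gives
\begin{equation}\label{eq:big}
\NT xx\geq H(x)/7 .
\end{equation}
The sum of the conjugates~$x'$ of~$x$ lies in $J(\Q)\otimes\R$. By
Proposition~\ref{prop:rel},
\begin{equation}\label{eq:zero}
\sum_{x'}\NT x{\cL x'}=0 .
\end{equation}
We shall bound each term from below. Note that $H(x')=H(x)$.

\emph{Multiplicities.} We determine the integers $m_k$ and~$m_k'$ of
Lemma~\ref{lem:sum}. If $j(x')\neq j(x)$, they all vanish by assumption~2.
Otherwise write $x=\Gamma z$ and $x'=\Gamma\gamma z$ with
$\gamma\in\SL_2(\Z)$. The stabiliser of~$z$ in~$\GL_2^+(\Q)$ consists of
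scalars. So the matrices sending $\gamma z$ into~$\Gamma z$ form the set
$\Q^\times\Gamma\gamma^{-1}$.

This set contains exactly one coset of primitive elements of~$R$. It is
$\Gamma n\gamma^{-1}$, where $n$ is the least positive integer such that
$n\gamma^{-1}\in R$. The integer~$n$ divides~$N$, and equals~$1$ only if
$x'=x$. Similarly, the set contains $w\alpha$ for exactly one
coset~$\Gamma\alpha$ of primitive elements. As $\det(w\alpha)$ is a square and
$N$ is square-free, $N$ divides~$\det\alpha$. Therefore:
\begin{itemize}
\item exactly one $m_k$ is non-zero; it equals~$1$, and its index satisfies
$k=1$ if $x'=x$, and $\sqrt k>50D$ otherwise;
\item exactly one $m_k'$ is non-zero; it equals~$1$, and its index satisfies
$k\geq N$.
\end{itemize}

\emph{Signs.} By~\eqref{eq:A}, for every real number~$\eta$,
$$
\cL=-\sum_{k\geq1}(\eta\vartheta_k-\omega_k)\,C_k
-\sum_{k\geq1}(\eta\vartheta_k+\omega_k)\,wC_k .
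$$
For $x'\neq x$, take $\eta=5/Q$. By Lemma~\ref{lem:coef}, all the quantities in
parentheses lie between $0$ and $10\vartheta_k/Q\leq4/\sqrt k$. So
Lemma~\ref{lem:sum} gives
$$
\NT x{\cL x'}\geq-\Bigl(\frac4{50D}+\frac4{\sqrt N}\Bigr)\NT xx
-O\Bigl(\frac{H(x)}Q\Bigr).
$$
For $x'=x$, take $\eta=4/Q$. The coefficient of the identity~$C_1$ in~$\cL$ is
then at least~$1/5$, and the other quantities in parentheses obey the same
bounds as before. Hence
$$
\NT x{\cL x}\geq\Bigl(\frac15-\frac4{\sqrt N}\Bigr)\NT xx
-O\Bigl(\frac{H(x)}Q\Bigr).
$$

\emph{Conclusion.} Insert these bounds in~\eqref{eq:zero}. There are at most
$D$ terms, and $D/\sqrt N\leq1/Q$. We get
$$
\Bigl(\frac15-\frac4{50}-\frac4Q\Bigr)\NT xx\ \ll\ \frac{D\,H(x)}Q .
$$
For $N$ large the factor on the left is at least~$1/10$. By~\eqref{eq:big}, it
follows that $Q\ll D$.
\end{proof}

\begin{definition}[Constant~$c$]
We put $c=16\max(50,c_0)$.
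\end{definition}

\subsection{Proofs of Theorems II and I}

\begin{proof}[Proof of Theorem~II]
Let $p_1,\dots,p_r$, with $1\leq r\leq4$, be distinct primes as in the
statement, and let $N$ be their product. Each~$\varphi_{E,p_i}$ becomes
reducible over an extension of~$K$ of degree at most~$2$. So all of them are
reducible over a field~$K'$ of degree at most $D=16d$ over~$\Q$.

The curve~$E_0$ of Lemma~\ref{lem:centre} then has a cyclic subgroup of
order~$N$ defined over~$K'$. Since $p_i>cd\geq50D$, the corresponding point
of~$Y_0(N)$ satisfies the assumptions of Proposition~\ref{prop:main}. Hence
$N\leq(c_0D)^4\leq(cd)^4$.

A product of four primes greater than~$cd$ exceeds~$(cd)^4$. So there are at
most three primes as in the statement, and the bound just proved applies to the
product of all of them.
\end{proof}

\begin{proof}[Proof of Theorem~I]
A field of odd degree satisfies~(H1), and it satisfies~(H2) with the unit~$-1$.
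Under (H1) and~(H2), the curve~$E$ has no complex multiplication by
Proposition~\ref{prop:cartan}, so it satisfies~(S) by Lemma~\ref{lem:S}. As
$cd>5d+1$, Proposition~\ref{prop:cartan} also shows that every exceptional
prime $p>cd$ is among the primes of Theorem~II.
\end{proof}

\subsection{Examples}\label{ssec:ex}

Conditions (H1) and~(H2) are met in every even degree $d\geq4$. Indeed, the
polynomial $T^d-T-1$ has Galois group~$S_d$ (see~\cite{Osa}). The field
generated by one of its roots therefore has no proper subfield other than~$\Q$,
and the root is a unit of norm~$-1$.

We finally show that a bound valid for all exceptional primes must grow at
least linearly, even for reducible representations in odd degree.

\begin{TheoIII}
For every prime $p\equiv11\pmod{12}$, there is a field~$K$ of odd degree
$d\leq(p+7)/6$, and a semi-stable elliptic curve~$E$ over~$K$, such that
$\phiEp$ is reducible.
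\end{TheoIII}

\begin{proof}
The curve~$X_0(p)$ has genus $g=(p+1)/12$. By Riemann--Roch, there is a
function~$\phi$ defined over~$\Q$ whose only pole is the cusp of width~$p$,
with order $2g+1=(p+7)/6$. It is $p$-adically bounded outside the Tate disc of
that cusp. For $r$ large, the fibre $\phi=p^{-r}$ thus lies in the punctured
disc. This fibre has odd degree, so it contains a closed point of odd degree
$d\leq2g+1$. That point gives a pair $(E,W)$ over a field~$K$ of degree~$d$.

Let $\lambda:G_K\to\Fpx$ be the character of~$W$. Since $(p-1)/2$ is prime
to~$6$, we may assume, after a quadratic twist, that $\lambda$ has order prime
to~$6$. At a place above~$p$, the curve is the twist of a Tate curve by a
character of order at most~$2$, and $W$ does not correspond to~$\mu_p$. So this
character equals~$\lambda$ locally, and is trivial. At any other place of
potentially multiplicative reduction, the twisting character agrees
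with~$\lambda$ on inertia, so it is unramified.

At a place of potentially good reduction, which is not above~$p$, inertia acts
on the $p$-torsion through a subgroup of~$\SL_2(\Fp)$ of order dividing~$24$.
This subgroup acts trivially on~$W$. It is therefore unipotent, hence trivial,
and the reduction is good (\cite{ST}, \S2). So $E$ is semi-stable.
\end{proof}

\begin{remarks}\
\begin{enumerate}
\item The exponent~$4$ comes from relation~\eqref{eq:A}, in which the identity
has coefficient of order~$N^{1/4}$ while the total degree has order~$N$. This
is why the argument leaves three exceptions in the Question.
\item Condition~(S) cannot simply be omitted from the argument. If $wx$ is a
conjugate of~$x$, the sum of the conjugates is killed by $1-w$, and
\eqref{eq:zero} holds trivially. The rational points of~$X_0(p)/w$ fall under
this case.
\end{enumerate}
\end{remarks}

\end{document}
```

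To compile, add `\newcommand{\Fpx}{\mathbb{F}_p^{\times}}` to the preamble.
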